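# The strange formula for colour Lie algebras by counting signs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyer proved the Freudenthal–de Vries formula $\dim_\epsilon\mathfrak g=24(\rho,\rho)$ for basic colour Lie algebras using Clifford algebras and oscillator representations. We prove it directly from the axioms. The dimension is the sum of a symmetric array of products of structure constants. Weighting this sum by the signs of two of its three indices gives $-8(\rho,\rho)$, and averaging over the three choices of two indices gives the formula. The same argument proves the "very strange formula" for colour Lie algebras.

## 1. Introduction

The strange formula says that the Weyl vector $\rho$ of a complex semisimple Lie algebra satisfies $\dim\mathfrak g=24(\rho,\rho)$ for the Killing form. Our subject is its extension to colour Lie algebras, the title theorem of Meyer's paper [M, Theorem 1 = Theorem 3.4]. The further results of [M] on Dirac operators are neither used nor reproved here.

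### Previous proofs

For Lie algebras, Freudenthal and de Vries [FdV] used the Weyl character formula. There are spinor proofs (Fegan–Steer [FS]; see also Kostant [Ko]), and Burns [B] gave an elementary proof. I know Burns's note only by citation and make no claim about its method.

The closest predecessor of our argument that I know is due to Getzler [G, §2]. For a Manin triple of ordinary Lie algebras, he contracts the bialgebra cocycle identity to find the trace of a canonical derivation. He then compares this trace with a block computation of the Killing form. Applied to the double $\mathfrak g\oplus\mathfrak h$, his identities imply the classical strange formula, although he quotes that formula instead of deducing it.

For basic classical Lie superalgebras, Kac and Wakimoto [KW] checked the formula case by case. Kac, Möseneder Frajria and Papi [KMP] proved it, together with the very strange formula, using vertex algebras.

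For colour Lie algebras, Meyer's proof needs:

- the colour Clifford algebra, its quantisation map, and the isomorphism $\Lambda^2_\epsilon\cong\mathfrak{so}_\epsilon$;
- a degree-four Clifford computation of the image of the Casimir element, applied to a double $\mathfrak g\oplus\mathfrak g$;
- an oscillator module over the algebraic closure, and a highest weight vector in it;
- the Casimir eigenvalue on highest weight modules.

The recent work of Schmidt and Wernli [SW] obtains $(\rho,\rho)$ in the constant term of the square of a normal-ordered colour Dirac operator. It also relies on Clifford and enveloping algebras.

### What is new

The new contribution is the proof in Section 3. It uses none of the four ingredients above, and no double, Weyl group, root strings, classification or reduction to superalgebras. The commutation factors cancel at the outset, so the colour case is as short as the classical one. The key step is the identity

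$$ab+bc+ca=-1\qquad\text{whenever both $1$ and $-1$ occur among } a,b,c.$$

The proof gives more than Meyer's statement. Root spaces may have any dimension, the invariant form need not be the Killing form, and the characteristic need only differ from $2$. Section 4, which is not needed for Meyer's theorem, extends the very strange formula to colour Lie algebras.

Two ingredients are familiar from other settings. Symmetric arrays of squared structure constants occur in Wang and Ziller's scalar curvature formula [WZ], and their sum gives the constant term in Kostant's formula for the square of the Dirac operator [Ko]. The sign identity is the modified classical Yang–Baxter equation for the standard $r$-matrix [S], written in a root basis. No result from these papers is assumed.

## 2. Definitions and statement

Let $F$ be a field of characteristic different from $2$, and let $\Gamma$ be an abelian group. Let $\epsilon:\Gamma\times\Gamma\to F^\times$ be a *commutation factor*, that is, a bimultiplicative map with $\epsilon(a,b)\epsilon(b,a)=1$. In particular $\epsilon(a,a)=\pm1$. For homogeneous vectors $x,y$, we write $\epsilon(x,y)$ for the value of $\epsilon$ on their degrees.

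A *colour Lie algebra* is a $\Gamma$-graded algebra $\mathfrak g=\bigoplus_a\mathfrak g_a$ whose bracket satisfies

$$[x,y]=-\epsilon(x,y)[y,x],\qquad [[x,y],z]=[x,[y,z]]-\epsilon(x,y)[y,[x,z]].$$

The second equation is the Jacobi identity. We always assume $\dim\mathfrak g<\infty$.

We call $(\mathfrak g,B)$ *quadratic* if $B$ is a nondegenerate bilinear form such that $B(\mathfrak g_a,\mathfrak g_b)=0$ for $a+b\ne0$, and

$$B(x,y)=\epsilon(x,y)B(y,x),\qquad B([x,y],z)=B(x,[y,z]).$$

On a finite-dimensional graded space $V$, let $\mathcal E$ act by $\epsilon(a,a)$ in degree $a$. Put $\operatorname{tr}_\epsilon A=\operatorname{tr}(\mathcal EA)$ and $\dim_\epsilon V=\operatorname{tr}\mathcal E$. The *Killing form* is

$$K(x,y)=\operatorname{tr}_\epsilon(\operatorname{ad}x\,\operatorname{ad}y).$$

The $\epsilon$-trace vanishes on maps of nonzero degree and satisfies $\operatorname{tr}_\epsilon(XY)=\epsilon(X,Y)\operatorname{tr}_\epsilon(YX)$. So, as usual, $(\mathfrak g,K)$ is quadratic whenever $K$ is nondegenerate.

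We make two assumptions on a quadratic colour Lie algebra.

**(H1)** There is a subalgebra $\mathfrak h\subset\mathfrak g_0$ such that $\mathfrak g=\bigoplus_{\alpha\in\mathfrak h^*}\mathfrak g^\alpha$ and $\mathfrak g^0=\mathfrak h$, where
$$\mathfrak g^\alpha=\{x:[h,x]=\alpha(h)x\text{ for all }h\in\mathfrak h\}.$$

**(H2)** The set of roots (nonzero weights) is a disjoint union $\Delta^+\sqcup(-\Delta^+)$, and no sum of three elements of $\Delta^+$, repetitions allowed, is zero.

Meyer's *basic* colour Lie algebras [M, §2.4] satisfy both assumptions by definition. He requires in addition that $\operatorname{char}F=0$, that root spaces are one-dimensional, and that no nonempty sum of positive roots is zero.

The weight spaces are $\Gamma$-graded because $\mathfrak h\subset\mathfrak g_0$. The Jacobi identity gives $[\mathfrak g^\alpha,\mathfrak g^\beta]\subset\mathfrak g^{\alpha+\beta}$. Invariance gives $(\alpha+\beta)(h)B(x,y)=0$ for $x\in\mathfrak g^\alpha$, $y\in\mathfrak g^\beta$ and $h\in\mathfrak h$. Thus $B$ pairs $\mathfrak g^\alpha$ perfectly with $\mathfrak g^{-\alpha}$ and trivially with all other weight spaces.

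In particular $B$ is nondegenerate on $\mathfrak h$. For $\lambda\in\mathfrak h^*$, define $h_\lambda\in\mathfrak h$ by $B(h,h_\lambda)=\lambda(h)$ for all $h\in\mathfrak h$. Put

$$(\lambda,\mu)=B(h_\lambda,h_\mu),\qquad \rho=\frac12\sum_{\alpha\in\Delta^+}(\dim_\epsilon\mathfrak g^\alpha)\,\alpha .$$

Finally, let $(e_i)$ be a homogeneous basis of $\mathfrak g$, with dual basis $(e^i)$ defined by $B(e_i,e^j)=\delta_{ij}$. The Casimir operator $C=\sum_j\operatorname{ad}e^j\operatorname{ad}e_j$ does not depend on the basis.

**Theorem 1.** *Let $(\mathfrak g,B)$ be a quadratic colour Lie algebra satisfying (H1) and (H2). Then*
$$\operatorname{tr}_\epsilon C=24(\rho,\rho).$$
*If $B$ is the Killing form, then*
$$\dim_\epsilon\mathfrak g=24(\rho,\rho).$$

For basic $\mathfrak g$, the last assertion is exactly Meyer's theorem.

## 3. The proof

Choose homogeneous bases of $\mathfrak h$ and of each positive root space. In each negative root space take the dual basis. Together these form a basis $(e_i)$ of $\mathfrak g$.

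Let $\alpha_i$ be the weight of $e_i$, and put $\epsilon_i=\epsilon(e_i,e_i)$. Put $s_i=1$, $0$ or $-1$ according as $\alpha_i$ is positive, zero or negative.

The dual vector $e^i$ has degree and weight opposite to those of $e_i$, and $B(e^i,e_j)=\epsilon_i\delta_{ij}$. For $x\in\mathfrak g$ and $A\in\operatorname{End}\mathfrak g$ we have

$$x=\sum_iB(x,e^i)\,e_i,\qquad \operatorname{tr}_\epsilon A=\sum_kB(e^k,Ae_k).\tag{1}$$

### Step 1. A symmetric array

Put $c(x,y,z)=B([x,y],z)=B(x,[y,z])$, and define

$$t_{ijk}=c(e^k,e^j,e^i)\;c(e_i,e_j,e_k).$$

Exchanging adjacent arguments $x,y$ of $c$ produces the factor $-\epsilon(x,y)$. The two copies of $c$ list their arguments in opposite orders, and $\epsilon(e^j,e^i)\,\epsilon(e_i,e_j)=1$. So the factors cancel, and **$t_{ijk}$ is symmetric in $i,j,k$**.

By (1) and invariance,

$$\sum_i t_{ijk}=B([e^k,e^j],[e_j,e_k])=B\big(e^k,[e^j,[e_j,e_k]]\big).\tag{2}$$

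Summing over $j$ and $k$ gives

$$\sum_{i,j,k}t_{ijk}=\operatorname{tr}_\epsilon C.\tag{3}$$

### Step 2. Insert two signs

The root vectors in our basis come in pairs $e_j,e^j$ with $s_j=1$, and their dual vectors are $e^j$ and $\epsilon_je_j$ respectively. Both members of a pair have the same sign $\epsilon_j$, so

$$\sum_{s_j=1}\epsilon_j\alpha_j=2\rho,\qquad \sum_k s_k\epsilon_k\alpha_k=4\rho .$$

The bracket $[e^j,e_j]$ has weight zero and therefore lies in $\mathfrak h$. It equals $-\epsilon_jh_{\alpha_j}$, because

$$B(h,[e^j,e_j])=B([h,e^j],e_j)=-\epsilon_j\alpha_j(h)\qquad(h\in\mathfrak h).$$

Grouping the terms in pairs and applying the Jacobi identity, we obtain, for all $x\in\mathfrak g$,

$$\begin{aligned}
\sum_js_j[e^j,[e_j,x]]
&=\sum_{s_j=1}\Big([e^j,[e_j,x]]-\epsilon_j[e_j,[e^j,x]]\Big)\\
&=\sum_{s_j=1}[[e^j,e_j],x]\;=\;-2[h_\rho,x].
\end{aligned}$$

Take $x=e_k$ and use (2):

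$$\sum_{i,j,k}s_js_k\,t_{ijk}
=-2\sum_ks_kB(e^k,[h_\rho,e_k])
=-2\sum_ks_k\epsilon_k(\rho,\alpha_k)
=-8(\rho,\rho).\tag{4}$$

### Step 3. Average

Suppose $t_{ijk}\ne0$. Then $\alpha_i+\alpha_j+\alpha_k=0$. The three weights are not all zero, because $\mathfrak h=\mathfrak g^0$ is abelian. By (H2), no sum of one, two or three roots of the same sign is zero. Hence both a positive and a negative root occur. The three signs are therefore $1,-1,s$ in some order, for some $s$, and

$$s_is_j+s_js_k+s_ks_i=-1+s-s=-1.\tag{5}$$

Using (3), (5), the symmetry of $t$, and (4), in that order, we get

$$\operatorname{tr}_\epsilon C=\sum_{i,j,k}t_{ijk}
=-\sum_{i,j,k}(s_is_j+s_js_k+s_ks_i)\,t_{ijk}
=-3\sum_{i,j,k}s_js_k\,t_{ijk}
=24(\rho,\rho).$$

If $B=K$, then $\operatorname{tr}_\epsilon C=\sum_jK(e^j,e_j)=\sum_j\epsilon_j=\dim_\epsilon\mathfrak g$. This proves Theorem 1. $\qquad\blacksquare$

## 4. The very strange formula

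Kac's very strange formula [K, (12.3.6)] refines the strange formula in the presence of an automorphism of finite order. Its super version is the main result of [KMP]. We obtain a colour version by changing the numbers $s_i$.

Let $\operatorname{char}F=0$, and let $(\mathfrak g,B)$ be a quadratic colour Lie algebra. Suppose that $\mathfrak g=\bigoplus_\theta\mathfrak g(\theta)$, where $\theta\in\mathbb Q\cap[0,1)$, each $\mathfrak g(\theta)$ is $\Gamma$-graded, and

$$[\mathfrak g(\theta),\mathfrak g(\theta')]\subset\mathfrak g(\theta+\theta'\bmod1),\qquad
B(\mathfrak g(\theta),\mathfrak g(\theta'))=0\ \text{ if }\theta+\theta'\notin\mathbb Z.$$

Over $\mathbb C$, these are the eigenspace decompositions of finite-order automorphisms preserving $B$ and the $\Gamma$-grading.

Assume that $\mathfrak g(0)$ satisfies (H1) and (H2), with Weyl vector $\rho_0$, and that its subalgebra $\mathfrak h$ acts diagonalisably on $\mathfrak g$. Define elements of $\mathfrak h^*$ by

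$$\rho_\theta(h)=\tfrac12\operatorname{tr}_\epsilon\big(\operatorname{ad}h|_{\mathfrak g(\theta)}\big)\quad(\theta>0),\qquad
\tilde\rho=\sum_{0\le\theta<1/2}(1-2\theta)\rho_\theta.$$

**Theorem 2.** *Under these assumptions,*
$$24(\tilde\rho,\tilde\rho)=\sum_\theta\big(1-6\theta(1-\theta)\big)\operatorname{tr}_\epsilon\big(C|_{\mathfrak g(\theta)}\big).$$
*If $B$ is the Killing form, then*
$$(\tilde\rho,\tilde\rho)=\frac{\dim_\epsilon\mathfrak g}{24}-\frac14\sum_\theta\theta(1-\theta)\dim_\epsilon\mathfrak g(\theta).$$

*Proof.* Choose a basis of $\mathfrak g(0)$, with its signs $s_i$, as in Section 3. For $0<\theta\le\frac12$, add a basis of $\mathfrak g(\theta)$ consisting of homogeneous weight vectors. For $0<\theta<\frac12$, add the dual basis of $\mathfrak g(1-\theta)$.

Define $\theta_i$ by $e_i\in\mathfrak g(\theta_i)$, and put $q_i=\theta_i(1-\theta_i)$. When $\theta_i\ne0$, put $s_i=1-2\theta_i$, so that $s_i^2=1-4q_i$.

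Step 1 is unchanged. The basis vectors with $s_j\neq0$ again come in pairs $e_j,e^j$ with $s_j>0$, and the two members of a pair have opposite values of $s$. The bracket $[e^j,e_j]$ is a vector of weight zero in $\mathfrak g(0)$, so it lies in $\mathfrak h$ and equals $-\epsilon_jh_{\alpha_j}$ as before. Also $\sum_{s_j>0}s_j\epsilon_j\alpha_j=2\tilde\rho$. Thus Step 2, with each pair weighted by $s_j$, gives

$$\sum_{i,j,k}s_js_k\,t_{ijk}=-8(\tilde\rho,\tilde\rho).$$

If $t_{ijk}\ne0$, then $\theta_i+\theta_j+\theta_k$ is an integer. We claim that

$$s_is_j+s_js_k+s_ks_i=-1+2(q_i+q_j+q_k).\tag{6}$$

It is impossible for exactly two of $\theta_i,\theta_j,\theta_k$ to vanish, so there are three cases.

- If all three vanish, then (6) is (5) for $\mathfrak g(0)$.
- If exactly one vanishes, say $\theta_k$, then $s_j=-s_i$ and $q_j=q_i$. Both sides equal $-s_i^2$.
- If none vanishes, their sum is $1$ or $2$, so $s_i+s_j+s_k=\pm1$. Squaring gives (6).

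Multiply (6) by $-t_{ijk}$ and sum. By symmetry and (2),

$$24(\tilde\rho,\tilde\rho)=\sum_k(1-6q_k)\sum_{i,j}t_{ijk}=\sum_k(1-6q_k)\,B(e^k,Ce_k).$$

This is the first formula. By symmetry, (1) and (2), we also have $\sum_{i,j}t_{ijk}=K(e^k,e_k)$. When $B=K$ this equals $\epsilon_k$, which gives the second formula. $\qquad\blacksquare$
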